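# Bernoulli and tail-dependence compatibility: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Embrechts, Hofert and Wang characterized tail-dependence matrices as the multiples of Bernoulli-compatible matrices that have unit diagonal. We prove their theorem in two paragraphs and without auxiliary lemmas. One direction adds a single uniform random variable to a Bernoulli vector. The other takes a convergent subsequence in a finite-dimensional cube. No convex geometry, regular variation or max-stability is used.

*MSC:* 60E05, 62H20.
*Key words:* Tail dependence, Bernoulli random vectors, compatibility, matrices.

## 1. Introduction

Two tail-independent risks cannot each accompany two thirds of the extreme outcomes of a third risk, although the $3\times3$ matrix expressing these requirements is positive definite; see [2], Remark 4.2. Prompted by an insurance question of this type, Embrechts, Hofert and Wang [2] studied the following problem:

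> *Which matrices arise as the pairwise tail-dependence coefficients of a random vector?*

Their answer ([2], Theorem 3.3) is that these are the matrices with unit diagonal of the form $c\,\mathbb E[\mathbf X\mathbf X^\top]$, where $\mathbf X$ takes values in $\{0,1\}^d$. Their proof of necessity uses the closedness of a cross-section of the cone generated by Bernoulli-compatible matrices. For sufficiency, they construct a copula from $\mathbf X$ and two independent uniform variables.

Other routes are known. Fiebig et al. [3], Theorem 6, treat arbitrary index sets by means of completely alternating functions and max-stable processes. Janßen et al. [4] give a short derivation from exceedance sets, within the framework of regularly varying and max-stable vectors. Milek [6] treats complete families of lower, upper and mixed tail coefficients by Möbius inversion. The constant $c$ can always be taken to be $d$; see [3], Remark 17, and Krause et al. [5], Theorem 1, both cited here following Shyamalkumar and Tao [7].

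The purpose of this note is to prove the full theorem directly from the definitions. The only facts we use are the Bolzano–Weierstrass theorem and the uniformity of $F(Y)$ when $Y$ has a continuous distribution function $F$. Section 2 fixes the Bernoulli terminology, and Section 3 contains the proof. Section 4 discusses the resulting model and an example. Section 5 compares the argument with earlier ones and credits the ideas taken from them.

Vectors are columns, $\mathbf 0$ and $\mathbf 1$ are the vectors of zeros and ones, and $\mathrm I_A$ is the indicator of $A$. Only distributions matter, so independent random variables may be added freely.

## 2. Bernoulli compatibility

**Definition 2.1 (Bernoulli-compatible matrix).** A *Bernoulli vector* is a random vector $\mathbf X$ with values in $\{0,1\}^d$. The matrices $\mathbb E[\mathbf X\mathbf X^\top]$ obtained from such vectors are called *Bernoulli-compatible*, and they form the set $\mathcal B_d$. We write $\mathcal B_d^I$ for the set of matrices $cB$, with $c\ge0$ and $B\in\mathcal B_d$, whose diagonal entries all equal 1.

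Let $S=\{0,1\}^d\setminus\{\mathbf 0\}$. The value $\mathbf 0$ contributes nothing to the expectation, so

$$
\mathbb E[\mathbf X\mathbf X^\top]=\sum_{\mathbf x\in S}\mathbb P(\mathbf X=\mathbf x)\,\mathbf x\mathbf x^\top. \tag{2.1}
$$

## 3. Tail-dependence compatibility

### 3.1. Tail-dependence matrices

**Definition 3.1 (Tail-dependence matrix).** Suppose that $\mathbf Y=(Y_1,\dots,Y_d)$ has continuous marginal distribution functions $F_1,\dots,F_d$, and that the limits

$$
\lambda_{ij}=\lim_{u\downarrow0}\frac{\mathbb P(F_i(Y_i)\le u,\ F_j(Y_j)\le u)}{u},\qquad i,j=1,\dots,d,
$$

exist. Then $\Lambda=(\lambda_{ij})$ is the *tail-dependence matrix* of $\mathbf Y$. All matrices arising in this way form the set $\mathcal T_d$.

Each $F_i(Y_i)$ is uniform on $(0,1)$, so $\lambda_{ii}=1$. Upper tails are covered by passing to $-\mathbf Y$.

### 3.2. Characterization of tail-dependence matrices

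**Theorem 3.1 (Embrechts, Hofert and Wang).** *Let $\Lambda$ be a $d\times d$ matrix with unit diagonal. Then $\Lambda\in\mathcal T_d$ if and only if $\Lambda=c\,\mathbb E[\mathbf X\mathbf X^\top]$ for some constant $c$ and some Bernoulli vector $\mathbf X$. That is, $\mathcal T_d=\mathcal B_d^I$.*

**Proof.** *Only if.* Let $\Lambda$ be the tail-dependence matrix of $\mathbf Y$. For $u\in(0,1)$, let $\mathbf W_u$ be the vector of indicators of the events $\{F_i(Y_i)\le u\}$, and put

$$
w_u(\mathbf x)=\mathbb P(\mathbf W_u=\mathbf x)/u,\qquad \mathbf x\in S.
$$

These numbers lie in $[0,1]$, because $\mathbf W_u=\mathbf x\ne\mathbf 0$ forces one particular event $\{F_i(Y_i)\le u\}$, which has probability $u$. Hence $w_u$ converges to some $w\in[0,1]^S$ along a sequence $u_n\downarrow0$. By (2.1),

$$
\Lambda=\lim_{n\to\infty}\frac{\mathbb E[\mathbf W_{u_n}\mathbf W_{u_n}^\top]}{u_n}=\sum_{\mathbf x\in S}w(\mathbf x)\,\mathbf x\mathbf x^\top. \tag{3.1}
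$$

Since $\Lambda\neq0$, the total $c=\sum_{\mathbf x\in S}w(\mathbf x)$ is positive. A vector $\mathbf X$ with distribution $w/c$ then satisfies $\Lambda=c\,\mathbb E[\mathbf X\mathbf X^\top]$.

*If.* The unit diagonal gives $c>0$ and $\mathbb P(X_i=1)=1/c$ for all $i$. Take $U$ uniform on $(0,1)$ and independent of $\mathbf X$, and set

$$
Y_i=U+1-X_i,\qquad i=1,\dots,d. \tag{3.2}
$$

Each $F_i$ is continuous, since $Y_i\in\{U,U+1\}$. For $t\in[0,1]$, we have $Y_i\le t$ exactly when $X_i=1$ and $U\le t$, so $F_i(t)=t/c$. For $0<u<1/c$, it follows that

$$
\{F_i(Y_i)\le u\}=\{Y_i\le cu\}=\{X_i=1,\ U\le cu\}.
$$

Therefore $\mathbb P(F_i(Y_i)\le u,\,F_j(Y_j)\le u)=cu\,\mathbb E[X_iX_j]=u\lambda_{ij}$, and $\mathbf Y$ has tail-dependence matrix $\Lambda$. $\square$

Two known refinements (see [3, 5]) can now be read off from (3.1).

**Corollary 3.2.**

(i) *A matrix $\Lambda$ with unit diagonal belongs to $\mathcal T_d$ if and only if $\Lambda/d\in\mathcal B_d$.*

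(ii) *The set $\mathcal T_d=\mathcal B_d^I$ is a convex polytope. In particular, it is closed.*

**Proof.** (i) If $\Lambda\in\mathcal T_d$, taking traces in (3.1) gives $d=\sum_{\mathbf x}w(\mathbf x)\,\mathbf x^\top\mathbf x\ge\sum_{\mathbf x}w(\mathbf x)$. Assign probability $w(\mathbf x)/d$ to each $\mathbf x\in S$ and the remaining probability to $\mathbf 0$. This shows that $\Lambda/d\in\mathcal B_d$. The converse is contained in Theorem 3.1.

(ii) By (3.1) and Theorem 3.1, $\mathcal T_d$ is the image of the polytope $\{w\in[0,1]^S:\sum_{\mathbf x}w(\mathbf x)\,\mathbf x=\mathbf 1\}$ under the linear map $w\mapsto\sum_{\mathbf x}w(\mathbf x)\,\mathbf x\mathbf x^\top$. $\square$

## 4. Compatible models for tail-dependence matrices

Nothing in this section is needed for Theorem 3.1.

### 4.1. The corresponding copula

With $p=1/c$, the copula of (3.2) is the distribution of the vector with components

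$$
F_i(Y_i)=X_i\,pU+(1-X_i)\bigl(p+(1-p)U\bigr).
$$

This is model (3.3) of [2] with its two uniform variables made equal. Definition 3.1 asks only for continuous margins, which is why the proof needs neither this formula nor a check that its margins are uniform.

### 4.2. An example with oscillating weights

Under regular variation, the law of $\mathbf W_u$ given $\mathbf W_u\ne\mathbf 0$ converges, and this limit is the basis of [4]. The existence of a tail-dependence matrix does not imply such convergence, so the subsequence in (3.1) cannot be omitted. The following example alternates between the two decompositions in [2], Remark 2.1.

**Example 4.1.** Let $X_1,X_2,U$ be independent, where $X_1,X_2$ are fair $\{0,1\}$-variables and $U$ is uniform on $(0,1)$. Put

$$
H=\bigcup_{k\ge0}\bigl(4^{-k}/2,\ 4^{-k}\bigr],\qquad X_3=X_1+X_2+\mathrm I_{\{U\in H\}}\pmod 2,
$$

and define $\mathbf Y$ by (3.2). Given $U$, any two of $X_1,X_2,X_3$ are independent and fair, so each such pair is independent of $U$. The calculation following (3.2) involves only pairs. It applies with $c=2$ and gives $\lambda_{ij}=1/2$ for $i\ne j$.

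For $t\in(0,1)$, let $a(t)=\mathbb P(U\in H\mid U\le t)$. Since $\mathbf W_{t/2}=\mathbf X\,\mathrm I_{\{U\le t\}}$, we obtain

$$
w_{t/2}(\mathbf 1)=\frac{a(t)}2,\qquad
\mathbb P(\mathbf W_{t/2}=\mathbf 1\mid \mathbf W_{t/2}\ne\mathbf 0)=\frac{a(t)}{3+a(t)}.
$$

Now $a(4^{-k})=2/3$ and $a(4^{-k}/2)=1/3$ for all $k\ge1$. Neither quantity converges as $t\downarrow0$.

## 5. Conclusion and discussion

The theorem is due to [2], and so is the general plan of thresholding in one direction and randomizing in the other. The probabilities of exceedance patterns appear in [4] and, with the normalization used here, in [6]. Adding uniform noise to an integer-valued variable is the continuous extension used by Denuit and Lambert [1]; in (3.2), all coordinates share the same noise. Our contribution is the shorter argument, which saves work in three places.

First, we take the limit of the weights rather than of the matrices. The proof in [2] describes $\mathcal B_d$ as a convex hull, passes to the generated cone, and invokes the closedness of $\mathcal B_d^I$. That last fact is correct but needs its own argument, such as the theorem that finitely generated cones are closed. Compactness and convexity of $\mathcal B_d$ alone do not make its cone closed: a disc with the origin on its boundary generates a cone that is not closed. Here the bound $0\le w_u\le1$ replaces this whole chain, and closedness becomes a corollary.

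Second, the realizing model is the sum (3.2). It uses one uniform variable and no rescaling, and its distribution function is computed only on $[0,1]$, where it is linear.

Third, no extreme-value theory enters. The proof in [3] relies on the characterization of extremal coefficient functions, the existence of Tawn–Molchanov processes and a compactness theorem, and in return it covers infinite index sets. The derivation in [4] assumes regular variation, so it needs a further reduction to reach vectors such as the one in Example 4.1. The proof above applies directly to every vector that has a tail-dependence matrix.
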